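\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof of \.{Z}ak's packing conjecture\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $n$-vertex graphs $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ \emph{pack} if $K_n$ contains edge-disjoint copies of them. \.{Z}ak conjectured that graphs of maximum degree at most $n-2$ pack whenever $|E_1|+|E_2|+\max\{\Delta(G_1),\Delta(G_2)\}\le 3n-7$. Gy\H{o}ri, Kostochka, McConvey and Yager proved this with $3n-418{,}275$ in place of $3n-7$. We give a short proof of their theorem and of its list version, with the better bound $3n-10^5$. The Local Lemma supplies a vertex of linear degree in a minimal counterexample, and this allows two edge counts to replace the discharging arguments of the original proof.
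\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{packing} of two $n$-vertex graphs $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ is a bijection $V_1\to V_2$ that maps no edge of $G_1$ onto an edge of $G_2$. The basic sufficient conditions for a packing date from 1978. Sauer and Spencer~\cite{SS} showed that $|E_1|+|E_2|\le\frac32n-2$ is enough. Bollob\'as and Eldridge~\cite{BE} raised this bound to $2n-3$ for graphs with no vertex of degree $n-1$, apart from seven pairs of order at most $9$. \.{Z}ak added the maximum degree to the sum and obtained the following.

\begin{thm}[\cite{Z}]\label{thm:zak}
Two $n$-vertex graphs $G_1,G_2$ of maximum degree at most $n-2$ pack if $|E_1|+|E_2|+\max\{\Delta(G_1),\Delta(G_2)\}\le 3n-96n^{3/4}-65$.
\end{thm}

The coefficient $3$ cannot be increased, because an $n$-cycle does not pack with $K_{1,n-2}\cup K_1$. \.{Z}ak expected the error term to be constant.

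\begin{conj}[\cite{Z}]
Theorem~\ref{thm:zak} remains true with the bound $3n-7$.
\end{conj}

Gy\H{o}ri, Kostochka, McConvey and Yager~\cite{GKMY} found a counterexample of order $12$, and proved that the bound $3n-C$ suffices for $C=418{,}275$. The purpose of this paper is to give a simpler proof of their result. It also yields a smaller constant, which we have not tried to optimize.

\begin{thm}\label{thm:main}
Let $C=10^5$. Two $n$-vertex graphs $G_1,G_2$ of maximum degree at most $n-2$ pack if $|E_1|+|E_2|+\max\{\Delta(G_1),\Delta(G_2)\}\le 3n-C$.
\end{thm}

Like the proof in~\cite{GKMY}, ours is an induction in the setting of list packing, introduced in~\cite{List}. A \emph{graph triple} $\mathbf G=(G_1,G_2,G_3)$ of order $n$ is formed by disjoint $n$-vertex graphs $G_1,G_2$ and a bipartite graph $G_3$ with sides $V_1,V_2$ and edge set $E_3$. The triple \emph{packs} if $G_1$ and $G_2$ have a packing $f$ with $vf(v)\notin E_3$ for all $v\in V_1$. Theorem~\ref{thm:main} is the case $E_3=\emptyset$ of the next statement, which is also proved in~\cite{GKMY} with $C=418{,}275$.

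\begin{thm}\label{thm:list}
Let $C=10^5$. A graph triple of order $n$ with $\Delta(G_1),\Delta(G_2)\le n-2$ and $\Delta(G_3)\le n-1$ packs if
\[|E_1|+|E_2|+|E_3|+\max\{\Delta(G_1),\Delta(G_2)\}+\Delta(G_3)\le 3n-C.\]
\end{thm}

Several ingredients come from~\cite{GKMY}: the form of the induction hypothesis, the use of tree components, the placement of a vertex of large degree on one of small degree, the notion of a donor, and the crosswise pattern of the last placement. The Local Lemma was applied to packing by Lu and Sz\'ekely~\cite{LS}, and to list packing by Fang and Hou~\cite{FH}. Our Lemma~\ref{lem:large} is the argument of~\cite[Section 2]{FH} with different constants. Vertices of low degree with few neighbors in a given small set, as in Lemma~\ref{lem:light}, are also used in~\cite{FH} and by Cisi\'nski and \.{Z}ak~\cite{CZ}.

The simplification comes from applying the Local Lemma to the minimal counterexample. This gives a vertex of linear degree, whose deletion leaves room for crude estimates. We deduce that a set of \emph{bounded} size dominates all vertices of degree at most $3$. Ignoring that set in an edge count costs only an additive constant. As a result, the shared degrees, weak vertices, sponsors and discharging rules of~\cite{GKMY} are not needed. No result of that paper is used.

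Section~\ref{sec:setup} contains the notation, the two results that we quote, and the statement that we prove by induction. In Section~\ref{sec:min} we find vertices of large and of small degree in a minimal counterexample and bound its number of tree components. In Section~\ref{sec:donors} we show that one side contains two donors, and in Section~\ref{sec:end} we use them to finish the proof.

\section{The setup}\label{sec:setup}

We view a triple $\mathbf G$ as one graph on $V=V_1\cup V_2$. Following~\cite{List}, we call the edges of $G_1$ and $G_2$ \emph{white} and those of $G_3$ \emph{yellow}. Throughout, $\{i,j\}=\{1,2\}$. For $v\in V_i$, the sets of white neighbors, yellow neighbors and all neighbors of $v$ are $N_i(v)$, $N_3(v)$ and $N(v)$. Their sizes are $d_i(v)$, $d_3(v)$ and the \emph{degree} $d(v)$. We put $N_i[v]=N_i(v)\cup\{v\}$. For $k=1,2,3$ let $e_k=|E_k|$ and $\Delta_k=\Delta(G_k)$, and let $e=e_1+e_2+e_3$.

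We quote two results and use each of them once. The first is the list form of the Bollob\'as--Eldridge theorem, stated for orders at which it has no exceptions.

\begin{thm}[\cite{List}]\label{thm:BE}
A graph triple of order $n\ge10$ packs if $\Delta_1,\Delta_2\le n-2$, $\Delta_3\le n-1$ and $e\le 2n-3$.
\end{thm}

The second is the lopsided Local Lemma of Erd\H{o}s and Spencer, with the negative dependency graph of Lu and Sz\'ekely.

\begin{thm}[\cite{ES,LS}]\label{thm:LLL}
Let $\mathcal M$ be a family of matchings in $K_{n,n}$, and let $P(M)$ be the probability that a uniformly random perfect matching contains $M$. Suppose that there are numbers $\xi_M\in[0,1)$ such that $P(M)\le\xi_M\prod(1-\xi_{M'})$ for each $M\in\mathcal M$, where the product is over all $M'\in\mathcal M$ for which $M\cup M'$ is not a matching. Then some perfect matching contains no member of $\mathcal M$.
\end{thm}

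Let $\Delta_{3|i}=\max_{v\in V_i}d_3(v)$ and $D=\max\{\Delta_1+\Delta_{3|2},\ \Delta_2+\Delta_{3|1}\}$. Thus
\begin{equation}\label{eq:D}
d_i(p)+d_3(q)\le D\qquad\text{for all }p\in V_i\text{ and }q\in V_j.
\end{equation}
The statement that we prove by induction is the following.

\begin{thm}\label{thm:detailed}
Let $C=10^5$. A graph triple $\mathbf G$ of order $n$ packs if
\begin{equation}\label{eq:deg}
\Delta_1,\Delta_2\le n-2,\qquad \Delta_3\le n-1
\end{equation}
and
\begin{equation}\label{eq:F}
F(\mathbf G):=e+D\le 3n-C.
\end{equation}
\end{thm}

Since $D\le\max\{\Delta_1,\Delta_2\}+\Delta_3$, this implies Theorems~\ref{thm:list} and~\ref{thm:main}. It also implies the technical form of the result in~\cite[Theorem 2.3]{GKMY}, where $C=418{,}279$ and $D$ is replaced by a parameter that is at least $D-4$.

\section{Degrees and Tree Components in a Minimal Counterexample}\label{sec:min}

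For the rest of the paper, $\mathbf G$ is a counterexample to Theorem~\ref{thm:detailed} of least order $n$. By~\eqref{eq:F} we have $n\ge C/3$. Hence Theorem~\ref{thm:BE} gives $e\ge2n-2$, and so
\begin{equation}\label{eq:room}
D\le n-C+2.
\end{equation}

\begin{lem}\label{lem:large}
Some vertex has degree greater than $n/64$.
\end{lem}

\begin{proof}
Suppose not. Let $\mathcal M$ consist of the single yellow edges and of all matchings $\{uv,u'v'\}$ with $uu'\in E_1$ and $vv'\in E_2$. A perfect matching between $V_1$ and $V_2$ that contains no member of $\mathcal M$ is a packing of $\mathbf G$. The members that cover a given $v\in V_i$ have total probability
\[\frac{d_3(v)}n+\frac{2e_jd_i(v)}{n(n-1)}\le\frac1{64}\Bigl(1+\frac{2e_j}{n-1}\Bigr).\]
Each $M\in\mathcal M$ covers at most two vertices on each side. So the members that share a vertex with $M$ have total probability at most
\[\frac2{64}\Bigl(2+\frac{2(e_1+e_2)}{n-1}\Bigr)\le\frac14.\]
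With $\xi_M=2P(M)$, every product in Theorem~\ref{thm:LLL} is at least $1-\sum\xi_{M'}\ge\frac12$. Thus $\mathbf G$ packs, a contradiction.
\end{proof}

In particular $D>n/128>2$, so $n\ge C$ by~\eqref{eq:room}. By symmetry we assume that
\begin{equation}\label{eq:V1}
V_1\text{ contains a vertex of degree greater than }n/64.
\end{equation}

We now describe how minimality is used. A \emph{placement} of size $s$, where $1\le s<n$, is a packing of the subtriple induced by $s$ vertices from each side. Its \emph{residual triple} $\mathbf G'$, of order $n-s$, is obtained as follows. For each placed pair $u\in V_1$, $z\in V_2$, add all missing yellow edges between $N_1(u)$ and $N_2(z)$. Then delete the placed vertices. Because of the added edges, any packing of $\mathbf G'$ combines with the placement to give a packing of $\mathbf G$.

Write $\partial=F(\mathbf G)-F(\mathbf G')$. A placement is a \emph{reduction} if $\partial\ge3s$ and $\mathbf G'$ satisfies~\eqref{eq:deg} with $n-s$ in place of $n$. In that case $\mathbf G'$ would pack by minimality. Therefore \emph{$\mathbf G$ has no reduction}. White degrees do not grow, so by~\eqref{eq:room},
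\begin{equation}\label{eq:small}
\text{a placement with $s\le6$, $\partial\ge3s$ and $\Delta_3(\mathbf G')\le n-7$ is a reduction.}
\end{equation}

All our placements except the last have one form. Take $x\in V_i$ and $w\in V_j-N(x)$, and let $N_j(w)=\{z_1,\dots,z_t\}$, where $t\ge0$. Suppose that $x,u_1,\dots,u_t$ are distinct, pairwise nonadjacent vertices of $V_i$ with $u_kz_k\notin E_3$ for each $k$. Pairing $x$ with $w$ and each $u_k$ with $z_k$ gives a placement of size $t+1$, which we call a \emph{star placement}.

Let $a_k$ and $b_k$ be the numbers of unplaced white neighbors of $u_k$ and $z_k$, respectively. The pair $x,w$ contributes no edge to $\mathbf G'$, since all of $N_j(w)$ is placed. So $\mathbf G'$ has at most $\sum a_kb_k$ new edges, while at least $d(x)+\sum b_k$ edges of $\mathbf G$ are deleted. If each vertex of $\mathbf G'$ meets at most $g$ new edges, then $D$ grows by at most $g$, and
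\begin{equation}\label{eq:star}
\partial\ge d(x)-\sum_{k=1}^t(a_k-1)b_k-g.
\end{equation}

We find the vertices $w$ and $u_k$ by counting edges. A \emph{tree component in $V_i$} is a component of the graph $\mathbf G$ that is a tree and lies in $V_i$. It may be a single vertex, and it meets no yellow edge. Let $\theta_i$ be the number of tree components in $V_i$. Then
\begin{equation}\label{eq:forest}
e_i+\sum_{v\in V_i-Y}d_3(v)\ge n-\theta_i-|Y|\qquad\text{for every }Y\subseteq V_i.
\end{equation}
Indeed, a component of $G_i$ with $r$ vertices contributes at least $r-1$ to the left side. It contributes at least $r$ unless it meets $Y$ or is one of the $\theta_i$ tree components.

For $X\subseteq V$ and $v\in V_i-X$, define the \emph{weight}
\[\omega_X(v)=|N(v)\cap X|+\tfrac12|N_i(v)-X|,\]
and note that $d_i(v)\le2\omega_X(v)$.

\begin{lem}\label{lem:light}
Let $X\subseteq V$, $p\in X\cap V_i$, $q\in X\cap V_j$ and $R=V_i-X-N(p)-N(q)$.
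\begin{enumerate}
\item[(a)] If $2|X|+\theta_j<C$, then some $v\in R$ has $\omega_X(v)<2$, and hence $d_i(v)\le3$.
\item[(b)] If $X=\{p,q\}$, then some $v\in R$ has $d_i(v)\le4+3\theta_j/C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=V_i-X-R$. Each vertex of $A$ is adjacent to $p$ or $q$. So it has weight at least $1$, and $|A|\le D$ by~\eqref{eq:D}. The total weight of $V_i-X$ is at most $e_i+\sum_{y\in X\cap V_j}d_3(y)$. We count the remaining edges by~\eqref{eq:forest}, applied to $V_j$ with $Y=X\cap V_j$, and get
\[3n-C\ge e+D\ge\sum_{v\in R}\omega_X(v)+2|A|+n-\theta_j-|X\cap V_j|.\]
Since $|A|=n-|R|-|X\cap V_i|$, it follows that
\[\sum_{v\in R}\bigl(\omega_X(v)-2\bigr)\le2|X|+\theta_j-C.\]
In (a) the right side is negative, so the sum has a negative term. In (b) the right side is at most $\theta_j$, and $|R|\ge n-1-D\ge C-3$ by~\eqref{eq:room}. So some $v\in R$ has $d_i(v)\le2\omega_X(v)\le4+2\theta_j/(C-3)\le4+3\theta_j/C$.
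\end{proof}

To apply part (a) we need to know that there are few tree components.

\begin{claim}\label{claim:trees}
If $\theta_j\ge C/5$, then every vertex of $V_i$ has degree less than $n/1000$.
\end{claim}

\begin{proof}
Suppose that $x\in V_i$ has $d(x)\ge n/1000=100n/C$. Some tree component in $V_j$ has at most $n/\theta_j$ vertices. Let $w$ be a vertex of degree at most $1$ in it. If $w$ is isolated, then pairing $x$ with $w$ is a reduction. So let $z_1$ be the neighbor of $w$.

Lemma~\ref{lem:light}(b) with $p=x$ and $q=z_1$ gives a vertex $u_1$ that completes a star placement, with $a_1\le4+3\theta_j/C$ and $b_1+1\le n/\theta_j$. By~\eqref{eq:star} with $g=a_1+b_1$,
\[\partial\ge d(x)-a_1(b_1+1)\ge\frac{100n}C-\frac{4n}{\theta_j}-\frac{3n}C\ge\frac{77n}C>6.\]
A vertex of $V_i$ gains at most $d_j(z_1)$ yellow edges, and a vertex of $V_j$ gains at most $d_i(u_1)$. Hence $\Delta_3(\mathbf G')\le D$ by~\eqref{eq:D}. By~\eqref{eq:room} and~\eqref{eq:small} we have a reduction, a contradiction.
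\end{proof}

\begin{lem}\label{lem:trees}
$\theta_1,\theta_2<C/5$.
\end{lem}

\begin{proof}
By~\eqref{eq:V1}, some $x\in V_1$ has $d(x)>n/64$, so $\theta_2<C/5$ by Claim~\ref{claim:trees}. Suppose that $\theta_1\ge C/5$. By the same claim, all degrees in $V_2$ are less than $m:=n/1000$. Lemma~\ref{lem:light}(b), with $q=x$ and any $p\in V_2$, gives $w\in V_2-N(x)$ with
\[t:=d_2(w)\le4+3\theta_1/C\le\theta_1-3.\]
Choose distinct tree components $T_1,\dots,T_{t+2}$ in $V_1$ that avoid $x$. For $k\le t$, let $u_k$ be a vertex of degree at most $1$ in $T_k$. This defines a star placement with all $a_k\le1$. A vertex of $V_1$ is adjacent to at most one $u_k$, so it gains fewer than $m$ yellow edges. A vertex of $V_2$ gains at most $t<m$. By~\eqref{eq:star},
\[\partial\ge n/64-m\ge3(m+1)>3(t+1).\]

It remains to check~\eqref{eq:deg} for $\mathbf G'$. That condition says that every vertex has a non-neighbor, other than itself, on each side. For the first side this holds because $T_{t+1}$ and $T_{t+2}$ are still components. The second side has $n-t-1$ vertices. A vertex of $V_2$, or of one of $T_1,\dots,T_t$, has fewer than $m$ neighbors there. Any other vertex lies in $V_1$ and gained no edge, so by~\eqref{eq:D} and~\eqref{eq:room} it has at most $D-d_2(w)<n-t-1$ neighbors there. Thus the placement is a reduction, a contradiction.
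\end{proof}

Consequently, Lemma~\ref{lem:light}(a) applies on both sides whenever $|X|\le 2C/5=40{,}000$.

\section{One Side Contains Two Donors}\label{sec:donors}

Each $V_i$ contains at most one vertex of yellow degree at least $2n/3$. Indeed, if $Y$ consisted of two such vertices, then $D\ge2n/3$, and~\eqref{eq:forest} would give
\[e+D\ge(n-\theta_i-2)+\tfrac43n+\tfrac23n>3n-C.\]
Let $x_i$ be this vertex if it exists, and otherwise let $x_i$ be a vertex of largest degree in $V_i$. In both cases,
\begin{equation}\label{eq:xi}
d_3(v)<2n/3\quad\text{and}\quad d(x_i)\ge\min\{d(v),2n/3\}\qquad\text{for all }v\in V_i-x_i.
\end{equation}

\begin{lem}\label{lem:nbr}
Suppose that $12\le m\le n/640$ and $d(x_i)\ge10m$. Then every $w\in V_j-N(x_i)$ with $d_j(w)\le3$ has a white neighbor of degree at least $m$.
\end{lem}

\begin{proof}
Suppose that $N_j(w)=\{z_1,\dots,z_t\}$, where $0\le t\le3$ and each $z_k$ has degree less than $m$. For $k=1,\dots,t$ in turn, let $u_k$ be the vertex given by Lemma~\ref{lem:light}(a) for
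\[p=x_i,\qquad q=z_k,\qquad X=\{x_i,z_k\}\cup\bigcup_{l<k}N_i[u_l].\]
Here $|X|\le10$. We obtain a star placement of $x_i$ on $w$ with all $a_k\le3$ and $b_k<m$. A vertex of $V_i$ gains at most $3m$ yellow edges, and a vertex of $V_j$ gains at most $9\le 3m$. By~\eqref{eq:star},
\[\partial\ge10m-6m-3m\ge12\ge3(t+1).\]
By~\eqref{eq:xi} and~\eqref{eq:room}, $\Delta_3(\mathbf G')\le\max\{2n/3+3m,\ D+9\}\le n-7$. By~\eqref{eq:small} we have a reduction, a contradiction.
\end{proof}

Let $H$ be the set of vertices of degree at least $n/6400$. Note that $n/6400>15$. The degrees in $\mathbf G$ sum to less than $6n$, so
\begin{equation}\label{eq:H}
|H|<38{,}400.
\end{equation}

\begin{cor}\label{cor:H}
Both $x_1$ and $x_2$ lie in $H$. For $i=1,2$, every $v\in V_i-N(x_j)$ with $d_i(v)\le3$ has a white neighbor in $H$.
\end{cor}

\begin{proof}
By~\eqref{eq:V1} and~\eqref{eq:xi}, $d(x_1)>n/64$. Lemma~\ref{lem:light}(a) with $X=\{x_1,x_2\}$ gives $w\in V_2-N(x_1)$ with $d_2(w)\le3$. By Lemma~\ref{lem:nbr} with $m=n/640$, some vertex of $V_2$ has degree at least $n/640$. Hence $d(x_2)\ge n/640$ by~\eqref{eq:xi}. Now apply Lemma~\ref{lem:nbr} with $m=n/6400$ to $x_1$ and to $x_2$.
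\end{proof}

A \emph{donor} is a vertex of $H$ with at least two white neighbors of degree $1$. We call these neighbors its \emph{leaves}.

\begin{lem}\label{lem:donors}
One of $V_1,V_2$ contains two donors.
\end{lem}

\begin{proof}
Suppose that each side contains at most one donor. By Corollary~\ref{cor:H}, a vertex of degree $1$ in $V_i$ is adjacent to $x_j$ or to a vertex of $H\cap V_i$. By~\eqref{eq:D}, at most $D$ vertices of $V_i$ are adjacent to $x_j$ or to a donor in $V_i$. Each other vertex of $H\cap V_i$ has at most one white neighbor of degree $1$. So $\mathbf G$ has at most $2D+|H|$ vertices of degree $1$.

Consider the sum of $d(v)+|N(v)\cap H|$ over all $v\in V-H$. It counts each edge at most twice. By Corollary~\ref{cor:H}, every vertex of degree at most $2$ has a neighbor in $H$. So a term of the sum equals $2$ if $d(v)=1$, and is at least $3$ otherwise. Therefore
\[2e\ge3(2n-|H|)-(2D+|H|).\]
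By~\eqref{eq:H}, this gives $e+D\ge3n-2|H|>3n-C$, contrary to~\eqref{eq:F}.
\end{proof}

\section{Proof of Theorem~\ref{thm:detailed}}\label{sec:end}

By Lemma~\ref{lem:donors}, some side $V_j$ contains distinct donors $y_1$ and $y_2$. We first choose their partners in $V_i$.

Let $H\subseteq X\subseteq V$ with $|X|\le|H|+2$, and let $p\in H\cap V_i$. By~\eqref{eq:H}, Lemma~\ref{lem:light}(a) applies with $q=x_j$. It gives a vertex $v\in V_i-X$, adjacent to neither $p$ nor $x_j$, with $\omega_X(v)<2$ and $d_i(v)\le3$. By Corollary~\ref{cor:H}, $v$ has a white neighbor $h\in H$, and $h\ne p$. Since $\omega_X(v)<2$, the vertex $h$ is the only neighbor of $v$ in $X$, and $d_i(v)\le2$.

Use this first with $X=H$ and $p=x_i$ to get $v_1$ and $h_1$. Use it again with $X=H\cup N_i[v_1]$ and $p=h_1$ to get $v_2$ and $h_2$. The only vertex of $N_i[v_2]$ in the second set $X$ is $h_2\in H-h_1$, whereas $N_i[v_1]\cap H=\{h_1\}$. Hence
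\begin{equation}\label{eq:disjoint}
N_i[v_1]\cap N_i[v_2]=\emptyset.
\end{equation}

For $k=1,2$, pair $v_k$ with $y_k$, and pair the at most two vertices of $N_i(v_k)$ with distinct leaves of $y_{3-k}$. No pair is a yellow edge, because leaves meet no yellow edges and $v_k$ has no yellow neighbor in $H$. Every edge among the vertices used in $V_j$ is incident with some $y_k$, and its other end is paired with a vertex of $N_i[v_{3-k}]$. By~\eqref{eq:disjoint}, that vertex is not adjacent to $v_k$. So we have a placement of size $s\le6$.

Each pair contains a vertex all of whose white neighbors are placed, namely $v_1$, $v_2$ or a leaf. Thus $\mathbf G'$ has no new edges, $\Delta_3(\mathbf G')\le D$, and
\[\partial\ge d(y_1)+d(y_2)-1>2\cdot15-1>3s.\]
By~\eqref{eq:room} and~\eqref{eq:small}, the placement is a reduction. This contradiction proves Theorem~\ref{thm:detailed}, and with it Theorems~\ref{thm:list} and~\ref{thm:main}.\qed

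\end{document}
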